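\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Col}[1]{\textsc{$#1$-Coloring}}
\newcommand{\LCol}[1]{\textsc{List $#1$-Coloring}}
\newcommand{\twodir}{\textsc{2-Dir}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Coloring Segment and String Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and Rz\k{a}\.zewski proved that \Col{3} has a subexponential algorithm on string graphs, whereas under the ETH (Exponential Time Hypothesis) \Col{k} has none for any $k\geq 4$, already on axis-parallel segments.
We give short proofs of both halves of this dichotomy.
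The algorithm runs in time $2^{O((n\log n)^{2/3})}$ without a geometric representation.
Its analysis replaces the separator theorem for string graphs by a one-page argument, which uses only balls, shortest paths, and the absence of $K_5$ minors in planar graphs.
The lower bound is one direct reduction, with no lists and no gadgets for transporting colors.
\end{abstract}

\section{Introduction}

Planar graphs have separators of size $O(\sqrt n)$~\cite{LT}, so they can be colored with any fixed number of colors in time $2^{O(\sqrt n)}$.
On general graphs, time $2^{o(n)}$ is out of reach already for three colors, unless the ETH fails, that is, unless \textsc{3-Sat} has subexponential algorithms~\cite{IPZ}.
Intersection graphs of curves lie between the two classes, and there the answer depends on the number of colors.

\paragraph*{Coloring segments and strings.}
A \emph{string graph} is the intersection graph of a family of curves in the plane, which may be taken to be polygonal.
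It is a \twodir{} graph if the curves are horizontal and vertical segments; collinear segments may overlap.
In \LCol{k}, each vertex $v$ has a list $L(v)\subseteq\{1,\dots,k\}$ from which its color must be chosen.

Bonnet and Rz\k{a}\.zewski~\cite[Theorems~4 and~8]{BR} established the following dichotomy.
On string graphs, \LCol{3} can be solved in time $2^{O(n^{2/3}\log n)}$ with a representation, and in time $2^{O(n^{2/3}\log^2 n)}$ without one.
For every fixed $k\geq4$, the ETH excludes time $2^{o(n)}$ for \Col{k} on \twodir{} graphs.
Okrasa and Rz\k{a}\.zewski~\cite{OR} obtained the first running time without a representation, and for more general problems.

The lower bound refines one of Bir\'o et al.~\cite{Biro} for six colors.
Its proof starts with a list version, built from equality, inequality, and clause gadgets.
The lists are then simulated by a network of turning gadgets, which brings a reference coloring to every other gadget.

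\paragraph*{Separators in string graphs.}
The algorithms follow a win-win of Fox and Pach~\cite{FP11}: branch while some degree is large, and then use small separators.
The branching is easy, and the difficulty lies in the separator theorem.
For string graphs with $m$ edges, Fox and Pach~\cite{FP10} found separators of size $O(m^{3/4}\sqrt{\log m})$, which is too large for the running times above.
Matou\v{s}ek~\cite{Mat} reached $O(\sqrt m\log m)$ by combining multicommodity flows, a bound on the pair-crossing number, linear programming duality, and Bourgain's embedding.
Both~\cite{BR} and~\cite{OR} invoke Lee's bound $O(\sqrt m)$~\cite{Lee}.
A flaw was later found in Lee's proof, and the bound has recently been established by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW}.
Their proof also goes through flows and metric embeddings.

\paragraph*{Our contributions.}
We reprove the dichotomy at full strength; see Table~\ref{tab}.
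Apart from elementary facts about planar graphs, we use only the textbook algorithms for graphs of small treewidth and the sparsification lemma.
The other results of~\cite{BR}, on unit segments and on problems other than coloring, are not revisited.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Problem & Bound proved here & Tools in \cite{BR} & Tools here\\
\midrule
\LCol{3}, strings & $2^{O((n\log n)^{2/3})}$ & $O(\sqrt m)$ separator theorem & Lemma~\ref{lem:tw}\\
\Col{k}, $k\geq4$, \twodir & no $2^{o(n)}$ (ETH) & lists, four kinds of gadgets & one path per clause\\
\bottomrule
\end{tabular}
\caption{The two halves of the dichotomy.}\label{tab}
\end{table}

For the upper bound we keep the branching rule of~\cite{BR}, and prove directly that string graphs of maximum degree $\Delta$ have treewidth $O(\sqrt{\Delta n\log n})$.
We adapt the argument of Plotkin, Rao, and Smith~\cite{PRS}, a descendant of that of Alon, Seymour, and Thomas~\cite{AST}, which either cuts off a ball or extends a clique minor.
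Here the balls are grown in the string graph, while the minor is built in the planar graph formed by the curves.
Building minors in this host graph is a known idea; see for instance Abrishami et al.~\cite{Burling}.

For the lower bound, as in~\cite{Biro,BR}, horizontal and vertical segments mostly use disjoint palettes.
A clause is a path whose parity forces some vertex out of its palette.
Such paths are familiar from lower bounds for coloring on graphs of small width~\cite{LMS,JN}.
Our observation is that the path fits on one vertical line, where the horizontal segments that cross it already impose all the constraints it needs.

\paragraph*{Geometric representation and robust algorithms.}
The representation appears only in the analysis of the algorithm.
The algorithm is \emph{robust}: on any input graph, it either answers correctly or correctly reports that the graph is not a string graph.
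The reduction outputs the segments, so the lower bound holds when they are part of the input.

\section{Upper bounds}

Logarithms are binary.
For a vertex set $C$, we denote by $N(C)$ the set of vertices outside $C$ that have a neighbor in $C$, and we let $N[C]=C\cup N(C)$.
A vertex set is \emph{connected} if it is nonempty and induces a connected graph.
We use the following standard result about arbitrary graphs.

\begin{theorem}[Robertson \& Seymour \cite{RS}; see {\cite[Chapter~7]{book}}]\label{thm:rs}
Given an $n$-vertex graph and an integer $w$, in time $2^{O(w)}n^{O(1)}$ one can either find a tree decomposition of width at most $4w+4$ or conclude that the treewidth exceeds $w$.
\end{theorem}

Given a decomposition of width $O(w)$, the usual dynamic programming over the colorings of the bags solves \LCol{3} in time $2^{O(w)}n^{O(1)}$.
All we need to know about string graphs is the next lemma.

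\begin{lemma}\label{lem:tw}
Let $n\geq2$ and $\Delta\geq1$.
Every $n$-vertex string graph $G$ of maximum degree at most $\Delta$ has treewidth at most $261\sqrt{\Delta n\log n}$.
\end{lemma}

\begin{proof}
Let $\eps=\sqrt{\Delta\log n/n}$, so that the claimed bound is $261\eps n$.
We may assume that $\eps\leq1$.
Let $r=\lceil(\log n)/\eps\rceil$ and $K=52\eps n$.
Since $1+\eps\geq2^\eps$ and $r\leq 2(\log n)/\eps$, we have
\[
(1+\eps)^r\geq n\qquad\text{and}\qquad 13r(\Delta+1)\leq 26r\Delta\leq K.
\]

Place a vertex at every endpoint, bend, and crossing of the curves.
This turns their union into a planar graph $H$.
Each $v\in V(G)$ corresponds to a connected set $R_v\subseteq V(H)$, and distinct $u,v$ are adjacent if and only if $R_u\cap R_v\neq\emptyset$.
We say that $v$ \emph{hits} a set $A\subseteq V(H)$ if $R_v\cap A\neq\emptyset$, and that it hits a family of sets if it hits some member.

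A \emph{fence} is a family $\A$ of disjoint connected subsets of $V(H)$, every two joined by an edge of $H$, and each hit by at most $K$ vertices of $G$.
As $H$ has no $K_5$ minor, a fence has at most four members.
A connected set $C\subseteq V(G)$ is \emph{fenced} if there is a fence $\A$ such that
\begin{enumerate}
\item[(i)] no vertex of $C$ hits $\A$, and
\item[(ii)] all but at most $\eps(n-|C|)$ vertices of $N(C)$ hit $\A$.
\end{enumerate}
In that case $|N(C)|\leq\eps n+4K$.
Every component of $G$ is fenced, by the empty family.

\begin{claim}
Every fenced set $C$ has a nonempty subset $Z$ of size at most $K$ such that every component $C'$ of $G[C\setminus Z]$ is fenced.
\end{claim}

Let $\A$ be an inclusion-minimal fence for $C$.
Note that $N(C')\subseteq N(C)\cup Z$, whatever $Z$ we choose.

\medskip\noindent
\emph{Case 1: $G[C]$ has diameter greater than $2r$.}
Then $G[C]$ has two disjoint balls of radius $r$, and one of them has at most $|C|/2$ vertices.
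Let $B_i$ be the ball of radius $i$ in $G[C]$ around its center.
Since $|B_0|=1$ and $|B_r|<(1+\eps)^r$, some $i<r$ satisfies $|B_{i+1}|\leq(1+\eps)|B_i|$.
Take $Z=B_{i+1}\setminus B_i$.
It is nonempty because $C$ is connected and $B_i\neq C$, and $|Z|\leq\eps|B_i|\leq K$.

A component $C'$ either equals $B_i$ or is disjoint from it.
Either way $|C|-|C'|\geq|B_i|$.
So the number of vertices of $N(C')$ that do not hit $\A$ is at most $\eps(n-|C|)+|Z|\leq\eps(n-|C'|)$, and $\A$ is a fence for $C'$.

\medskip\noindent
\emph{Case 2: $G[C]$ has diameter at most $2r$.}
For each $A\in\A$, some $u_A\in N(C)$ hits $A$ and no other member of $\A$; otherwise we could drop $A$ and keep (i) and (ii).
Fix $x\in C$.
For each $A$, join $x$ to a neighbor of $u_A$ in $C$ by a shortest path of $G[C]$.
Let $T$ consist of $x$ and the vertices of these paths, so that $|T|\leq8r+1$.
The set $R=\bigcup_{v\in T}R_v$ is connected in $H$, and by (i) it avoids all members of $\A$.

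For each $A$, the connected set $R_{u_A}$ meets both $R$ and $A$.
Follow a path inside $R_{u_A}$ from $R$ to $A$, and stop just before its first vertex in $A$.
Let $A^*$ be the union of $R$ and these truncated paths.
It is connected and adjacent to every member of $\A$.
By the choice of the vertices $u_A$, it is also disjoint from every member.
A vertex that hits $A^*$ lies in the closed neighborhood of $T\cup\{u_A:A\in\A\}$, a set of size at most $8r+5\leq13r$.
So at most $13r(\Delta+1)\leq K$ vertices hit $A^*$, and $\A\cup\{A^*\}$ is a fence.

Take for $Z$ the set of vertices of $C$ that hit $A^*$.
It contains $x$, and $|Z|\leq K$.
For each component $C'$, the new fence satisfies (i) by the definition of $Z$.
It satisfies (ii) because every vertex of $N(C')\setminus N(C)$ is in $Z$, and thus hits $A^*$.
This proves the claim.

\medskip
By induction on $|C|$, for every fenced $C$ the graph $G[N[C]]$ has a tree decomposition with bags of size at most $\eps n+5K=261\eps n$, one of which contains $N(C)$.
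Indeed, create the bag $N(C)\cup Z$.
Then attach to it the decomposition of each $G[N[C']]$, by a bag containing $N(C')$.
Applying this to the components of $G$ proves the lemma.
\end{proof}

It remains to lower the maximum degree, which we do as in~\cite{BR}.

\begin{theorem}\label{thm:alg}
\LCol{3}, and hence \Col{3}, has a robust algorithm running in time $2^{O((n\log n)^{2/3})}$ on $n$-vertex string graphs. No representation is required.
\end{theorem}

\begin{proof}
Assume $n\geq2$, and fix $\Delta=\lceil(n\log n)^{1/3}\rceil$ and $w=\lceil261\sqrt{\Delta n\log n}\,\rceil$ for the whole run.
To \emph{assign} a color $c$ to $v$ means to delete $v$ and remove $c$ from the lists of its neighbors.
We repeatedly apply the first rule that fits.
\begin{enumerate}
\item If some list is empty, reject the current branch. If some list is a singleton, assign its color.
\item If some vertex $v$ has degree greater than $\Delta$, pick two colors in $L(v)$.
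Every list has size at least two, so it contains one of them.
Thus one of the two, say $c$, is in the lists of more than $\Delta/2$ neighbors of $v$.
Branch: either assign $c$ to $v$, or remove $c$ from $L(v)$.
\item Otherwise, apply Theorem~\ref{thm:rs} and solve the current instance by dynamic programming.
If the treewidth is found to exceed $w$, report that the input is not a string graph.
\end{enumerate}
We accept if some branch does.
The report in rule~3 is correct by Lemma~\ref{lem:tw}, since the current graph is an induced subgraph of the input and has maximum degree at most $\Delta$.

The total size of the lists is initially at most $3n$.
It drops at each step, and it drops by more than $\Delta/2$ when we take the first option in rule~2.
Hence a root-to-leaf path has at most $3n$ branchings, and takes the first option in at most $6n/\Delta$ of them.
The positions of these determine the leaf, so there are at most $(3n+1)^{6n/\Delta}$ leaves.
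The running time is $2^{O((n/\Delta)\log n+w)}=2^{O((n\log n)^{2/3})}$.
\end{proof}

\section{Lower bounds}

With four colors, two lists of size two can be disjoint, and rule~2 breaks down.
The reduction exploits this by crossing many vertical segments colored $1$ or $2$ with many horizontal segments of the other colors.

\begin{theorem}\label{thm:hard}
Fix $k\geq4$. Assuming the ETH, no algorithm solves \Col{k} on $n$-vertex \twodir{} graphs in time $2^{o(n)}$, even if the segments are given.
\end{theorem}

\begin{proof}
By the sparsification lemma~\cite{IPZ}, the ETH excludes time $2^{o(N+M)}$ for \textsc{3-Sat} with $N$ variables and $M$ clauses.
We may assume that each clause is \emph{positive} (no literal is negated) or \emph{negative} (every literal is negated).
Indeed, for each variable $x$, replace $\neg x$ everywhere by a new variable $x'$, and then add the clause $\neg x\vee\neg x'$.
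This preserves satisfiability and increases the size linearly.
Let the resulting formula have variables $x_1,\dots,x_N$ and nonempty clauses $C_1,\dots,C_M$.

A \emph{bar} at height $y$ is a copy of the segment $[-M,M]\times\{y\}$.
We take the following segments; see Figure~\ref{fig}.
\begin{itemize}
\item Two vertical segments $a=\{0\}\times[0,3N-1]$ and $b=\{0\}\times[1,3N]$.
\item The \emph{floor} and the \emph{ceiling}: $k-1$ bars at height $0$, and $k-1$ bars at height $3N$.
\item For $1\leq i<N$, a \emph{barrier}: $k-2$ bars at height $3i$.
\item For each variable $x_i$, two rows.
The \emph{lower row} consists of $k-3$ bars at height $3i-2$.
The \emph{upper row} consists of $k-4$ bars at height $3i-1$ and the two halves $t_i=[-M,0]\times\{3i-1\}$ and $f_i=[0,M]\times\{3i-1\}$.
\item For each clause $C_j$, the segment $\{j\}\times[0,3N]$ if $C_j$ is positive, or $\{-j\}\times[0,3N]$ if it is negative, cut into closed pieces at the heights $3i-2$ and $3i-1$ for each variable $x_i$ of $C_j$.
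\end{itemize}
The pieces of a clause form a path with an odd number of vertices, at most seven.
The piece from height $3i-2$ to height $3i-1$ is the \emph{switch} of $x_i$, and the pieces that are not switches are \emph{links}.
The first link meets the floor, the last link meets the ceiling, and every other link meets a barrier.
There are $O(N+M)$ segments in total, so it suffices to show that they are $k$-colorable if and only if the formula is satisfiable.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.55,font=\small]
\foreach \y in {-0.1,0,0.1,8.9,9,9.1,2.95,3.05,5.95,6.05}
  \draw (-3,\y)--(3,\y);
\foreach \i in {1,2,3}{
  \draw[gray] (-3,3*\i-2)--(3,3*\i-2);
  \draw[gray] (-3,3*\i-0.95)--(0.2,3*\i-0.95);
  \draw[gray] (-0.2,3*\i-1.05)--(3,3*\i-1.05);
  \node[left] at (-3,3*\i-1) {$t_\i$};
  \node[right] at (3,3*\i-1) {$f_\i$};
  \node[right] at (3,3*\i-2) {lower row of $x_\i$};
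}
\node[right] at (3,0) {floor};
\node[right] at (3,3) {barrier};
\node[right] at (3,6) {barrier};
\node[right] at (3,9) {ceiling};
\draw[thick] (-0.04,-0.3) node[below] {$a$} -- (-0.04,8.3);
\draw[thick] (0.04,0.7) -- (0.04,9.3) node[above] {$b$};
\foreach \x/\p/\q in {1.2/0/1,1.2/2/7,1.2/8/9,-2/0/1,-2/2/4,-2/5/9}
  \draw[blue,thick] (\x,\p-0.2)--(\x,\q+0.2);
\foreach \x/\p in {1.26/1,1.26/7,-1.94/1,-1.94/4}
  \draw[red,line width=2pt] (\x,\p-0.2)--(\x,\p+1.2);
\node[below] at (1.2,-0.3) {$x_1\vee x_3$};
\node[below] at (-2,-0.3) {$\neg x_1\vee\neg x_2$};
\end{tikzpicture}
\caption{The whole construction for $k=4$, three variables, and two clauses. Links are blue and switches are thick and red. Collinear segments are drawn slightly apart and prolonged.}\label{fig}
\end{figure}

Consider a $k$-coloring, and rename the colors so that $a$ gets $1$ and $b$ gets $2$.
Call the $k-2$ other colors \emph{high}.
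The floor meets $a$, so it uses all colors but $1$.
Likewise the ceiling uses all colors but $2$.
Every other horizontal segment meets both $a$ and $b$, so its color is high; in particular each barrier uses all the high colors.
Thus in each clause the first link has color $1$, the last link has color $2$, and no link has a high color.
A two-colored path with an odd number of vertices has ends of the same color.
Hence \emph{every clause has a switch with a high color}.

The lower row of $x_i$ misses exactly one high color $c_i$.
The upper row is a clique of size $k-2$, so exactly one of its segments has color $c_i$.
Set $x_i$ to true if and only if this segment is $t_i$.
A switch of $x_i$ with a high color must have color $c_i$, because it meets the lower row.
So it is disjoint from the segment of color $c_i$ in the upper row.
In a positive clause that segment can only be $t_i$, and $x_i$ is true.
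In a negative clause it can only be $f_i$, and $x_i$ is false.
Therefore every clause is satisfied.

Conversely, take a satisfying assignment.
Color $a$, $b$, the floor, the ceiling, and the barriers as described above.
Use the colors $4,\dots,k$ on each lower row, and $5,\dots,k$ on the bars of each upper row.
Color $(t_i,f_i)$ with $(3,4)$ if $x_i$ is true, and with $(4,3)$ otherwise.
In each clause, choose a true literal and give color $3$ to its switch.
This causes no conflict, since the half that this switch meets has color $4$.
Removing the switch leaves two subpaths.
Color them alternately with $1$ and $2$, starting with $1$ at the floor and with $2$ at the ceiling.
All other horizontal segments have high colors, so the coloring is proper.
\end{proof}

All coordinates are integers, so prolonging the segments at both ends by less than $1/2$ does not change the graph.
One can therefore make all the segments distinct.

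\begin{remark}
The proof in~\cite{BR} passes through the same lower bound for \LCol{4} on \textsc{Pure 2-Dir} graphs, where parallel segments are disjoint.
We did not need this statement, but the clause paths give it too.
Keep only these paths.
For each $x_i$, add a horizontal segment at height $3i-3/2$ that crosses them all, with list $\{3,4\}$, where $4$ means true.
Shift the pieces of each path slightly sideways into a staircase, joining consecutive pieces by short horizontal segments; the number of vertices stays odd.
Give the first link the list $\{1\}$ and the last link the list $\{2\}$.
Give the switches the list $\{1,2,3\}$ in positive clauses and $\{1,2,4\}$ in negative ones, and give the rest of the path the list $\{1,2\}$.
A switch can take a high color exactly when its literal is true, and a path can be colored exactly when one of its switches can take a high color.
\end{remark}

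\section{Perspectives}

The proof of Lemma~\ref{lem:tw} uses planarity only to bound the size of a fence.
With other constants, the lemma and Theorem~\ref{thm:alg} thus hold for intersection graphs of connected subsets of $K_h$-minor-free graphs, for every fixed $h$.

The aim here was a short proof rather than the best logarithmic factor.
The theorem of~\cite{DRSW} removes the factor $\sqrt{\log n}$ from Lemma~\ref{lem:tw}, and after rebalancing $\Delta$ it yields the running time $2^{O(n^{2/3}\log^{1/3}n)}$.
In our proof this factor comes only from growing a ball out of a single vertex.
Can it be removed by an equally elementary argument?

Finally, the reduction needs switches that are much shorter than the bars.
It would be interesting to have a similarly direct construction for unit segments, where~\cite{BR} excludes time $2^{o(n^{2/3})}$ by a much longer argument.

\end{document}
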